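\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}
\newtheorem{ques}{Question}

\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bfin}{\mathfrak{b}_{\mathrm{fin}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tq}{\ge_T}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\down}[1]{{\downarrow}#1}
\DeclareMathOperator{\supp}{supp}

\title{Counting Directed Sets with Calibre $(\omega_n,\omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bfin(\lambda)$ be the least number of maps $H:\lambda\to[\lambda]^{<\omega}$ needed so that every $h:\lambda\to\lambda$ satisfies $h(\xi)\in H(\xi)$ infinitely often for one of them.

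We prove that if $\bfin(\omega_k)\le\aleph_n$ for some $k\le n-2$, then there are $2^{\aleph_n}$ pairwise Tukey incomparable directed sets of size $\aleph_n$, however large the continuum is. So the number of cofinal types of size $\aleph_n$ is the largest possible (1) for all $n\ge 3$, in every ccc extension of a model of CH, (2) for all $n\ge 4$, in every cardinal preserving $\aleph_2$-cc extension of a model of CH, and (3) for all $n\ge 3$, under Chang's Conjecture. Whether the hypothesis can be dropped is left open.

We also prove in ZFC that $\sum\omega^{\omega_1}$ does not Tukey quotient to the ideal of compact null sets. This removes the extra axiom from Gartside and Morgan's placement of $\sum\omega^{\omega_1}$ among Isbell's directed sets.
\end{abstract}

\section{Introduction}

Directed sets of size $\aleph_1$ can consistently be classified, and directed sets of size continuum cannot. Both facts are due to Todorcevic \cite{Tod}. Under PFA there are just five cofinal types of size at most $\aleph_1$, while for every regular uncountable $\kappa$ there are $2^\kappa$ cofinal types of size at most $\kappa^{\aleph_0}$. The latter have the form $\K(S)$, the compact subsets of a stationary set $S\subseteq\kappa$ ordered by inclusion. They are \emph{calibre $(\kappa,\omega)$}, meaning that every subset of size $\kappa$ has an infinite bounded subset, and they are told apart by their products. These examples are the starting point of Gartside and Morgan's study \cite{GM} of calibres in products.

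Todorcevic's examples say nothing about size $\aleph_n$ when $\ctm>\aleph_n$. So one may hope that his classification extends to $\aleph_2,\aleph_3,\ldots$ in a model with a large continuum. Kuzeljevic and Todorcevic \cite{KT} identified fourteen `simple' types of size at most $\aleph_2$, and Shalev \cite{Shalev} showed that the simple types of size at most $\aleph_n$ are counted by the Catalan numbers. Both papers obtain further types under GCH or stronger hypotheses.

We show that a large continuum is far from enough. A \emph{slalom} on $\lambda$ is a map $H:\lambda\to[\lambda]^{<\omega}$, and $H$ \emph{meets} a function $h:\lambda\to\lambda$ if $h(\xi)\in H(\xi)$ for infinitely many $\xi$. Let $\bfin(\lambda)$ be the least size of a family of slaloms on $\lambda$ such that every $h$ is met by one of them. Then $\bfin(\omega)$ is the bounding number $\bb$. For uncountable $\lambda$ the demand on the family is mild, since only countably many values of $h$ have to be caught. Our main result (Theorem~\ref{main}) is the following.

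\begin{quote}
\emph{Let $n\ge 2$. If $\bfin(\omega_k)\le\aleph_n$ for some $k\le n-2$, then there are $2^{\aleph_n}$ pairwise Tukey incomparable directed sets of size $\aleph_n$ and calibre $(\omega_n,\omega)$.}
\end{quote}

The hypothesis survives the usual ways of enlarging the continuum. For $n\ge3$ it holds in \emph{every} ccc extension of \emph{every} model of CH, whatever reflection or large cardinal properties were arranged first. For $n\ge4$ it holds in every cardinal preserving $\aleph_2$-cc extension of such a model, which covers the side condition iterations of Asper\'o and Mota \cite{AspMota} (Example~\ref{ex:cc}). So none of these methods can extend Todorcevic's classification to $\aleph_4$.

This falls short of the result one really wants, a ZFC proof that for some $n$ there are infinitely many cofinal types of size $\aleph_n$. Such a proof would follow from a positive answer to the next question.

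\begin{ques}\label{q1}
Are there $k$ and $n$ for which ZFC proves $\bfin(\omega_k)\le\aleph_n$? In particular, is $\bfin(\omega_2)>\aleph_4$ consistent?
\end{ques}

Our directed sets are Todorcevic's, cut down to size $\aleph_n$ by an elementary submodel. The difficulty is that such a model contains few countable sets, and so few upper bounds. Two tools overcome this. The first is a family of club guessing ladders, possibly of uncountable length, whose limit points of countable cofinality all lie in a prescribed set. Along such a ladder a slalom can make finitely many guesses in each interval, and wrong guesses do no harm. The second is a dichotomy on $\bb$, which deals with the region where the compact sets to be bounded overlap.

Isbell \cite{Isbell} considered ten directed sets of size at most continuum, among them $\omega^\omega$, $\sum\omega^{\omega_1}$, $\text{NWD}$, $\mathcal{Z}_0$ and $\ell_1$, and Fremlin \cite{Frem} added the ideal $\mathcal{E}_\mu$ of compact null sets. Gartside and Morgan located $\sum\omega^{\omega_1}$ among these, but their proof that it is not above $\mathcal{E}_\mu$ assumes $\omega_1<\mathop{\mathrm{cov}}(\mathcal{N})$. We remove this assumption by showing that, for a wide class of targets, a Tukey quotient of a $\Sigma$-product is already a quotient of a countable subproduct (Theorem~\ref{factor}).

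Section~\ref{sec:pre} collects what we need about calibres, compact sets of ordinals and elementary submodels. Section~\ref{sec:thms} builds the ladders and proves the main theorem, and Section~\ref{sec:exs} gives examples of models in which its hypothesis holds. Section~\ref{sec:isbell}, which can be read independently, treats $\Sigma$-products.

\section{Preliminaries}\label{sec:pre}

Until Section~\ref{sec:isbell}, $n\ge2$ and $\kappa=\omega_n$. We write $E_\lambda$ for the set of ordinals below $\kappa$ of cofinality $\lambda$.

\subsection{Tukey Quotients and Calibres}

For directed sets $P$ and $Q$ we write $P\tq Q$, and say $P$ \emph{Tukey quotients} to $Q$, if there is a \emph{Tukey map} $\psi:Q\to P$, that is, a map taking unbounded sets to unbounded sets. The \emph{cofinal types} are the classes of the equivalence relation `$P\tq Q$ and $Q\tq P$'.

We distinguish directed sets by recording where their bounded sequences can be found. For $S\subseteq E_\omega$, say that $P$ is \emph{calibre $(\kappa,\omega)$ at $S$} if for every sequence $(p_\alpha)_{\alpha<\kappa}$ in $P$ there are $\alpha_0<\alpha_1<\cdots$ such that $\sup_m\alpha_m\in S$ and $\{p_{\alpha_m}:m<\omega\}$ is bounded.

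\begin{lemma}\label{cal_at}
Suppose $P$ is calibre $(\kappa,\omega)$ at $S$.

(i) $P$ is calibre $(\kappa,\omega)$.

(ii) If $P\tq Q$, then $Q$ is calibre $(\kappa,\omega)$ at $S$.
\end{lemma}

\begin{proof}
For (i), enumerate a given subset of size $\kappa$ without repetition. For (ii), let $\psi:Q\to P$ be a Tukey map. Given $(q_\alpha)_\alpha$ in $Q$, apply the hypothesis to $(\psi(q_\alpha))_\alpha$. A set with bounded image under $\psi$ is bounded.
\end{proof}

\subsection{Compact Sets of Ordinals}

Subsets of $\kappa$ carry the subspace topology, and closures are taken in $\kappa$. The closure of a countable set $W$ is countable and compact, and is obtained by adding the suprema of the strictly increasing $\omega$-sequences in $W$.

For $S\subseteq E_\omega$, let $X(S)$ consist of $S$ and all successor ordinals below $\kappa$. An uncountable compact subset of $\kappa$ has a point of cofinality $\omega_1$, so every compact subset of $X(S)$ is countable.

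\begin{lemma}\label{ctble}
Let $R$ be a countable subset of $\kappa$.

(i) $\cl{R}$ has only countably many clopen subsets, and each $K$ in $\K(R)$ has a decreasing neighborhood base $(U_m)_{m<\omega}$ of clopen subsets of $\cl{R}$.

(ii) For such $K$ and $(U_m)_m$, if $L_m\in\K(R)$ and $L_m\subseteq U_m$ for all $m$, then $K\cup\bigcup_mL_m\in\K(R)$.

(iii) If $\mathcal{A}\subseteq\K(R)$ and $|\mathcal{A}|<\bb$, then there is a sequence $(L_m)_m$ in $\K(R)$ such that each member of $\mathcal{A}$ is contained in some $L_m$.
\end{lemma}

\begin{proof}
Statement (i) holds because $\cl{R}$ is compact, metrizable and zero-dimensional. For (ii), any open set containing $K$ contains all but finitely many $L_m$.

For (iii), we may assume $R\ne\cl{R}$. List $\cl{R}\setminus R$ as $\{z_i:i<\omega\}$, allowing repetitions, and let $(B_{i,m})_m$ be a decreasing open base at $z_i$ in $\cl{R}$. The map $g\mapsto\cl{R}\setminus\bigcup_iB_{i,g(i)}$ from $\omega^\omega$ to $\K(R)$ is order-preserving and has cofinal image. Given fewer than $\bb$ members of $\omega^\omega$, there is one function such that each of them lies below a finite modification of it. Let the $L_m$ be the images of these finite modifications.
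\end{proof}

\subsection{Suitable Models}

We use the standard fact that, for $k,m<\omega$, a set of size at most $\aleph_m$ has a family of at most $\aleph_m$ subsets of size $\le\aleph_k$ which is cofinal among all its subsets of size $\le\aleph_k$.

Fix a large regular $\theta$. Call $M\prec H(\theta)$ \emph{suitable} if $|M|=\kappa$, $\kappa+1\subseteq M$, and every subset of $M$ of size $<\kappa$ is contained in a member of $M$ of size $<\kappa$. Any given element of $H(\theta)$ belongs to a suitable model: take the union of an increasing chain $(M_\nu)_{\nu<\kappa}$ of elementary submodels of size $<\kappa$, where $M_0$ contains $\kappa$ and the given element, and $\nu,M_\nu\in M_{\nu+1}$. Every member of a suitable model which has size at most $\kappa$ is a subset of that model.

\begin{lemma}\label{suitable}
Let $M$ be suitable.

(i) If $k<n$, then every subset of $M$ of size $\le\aleph_k$ is contained in a member of $M$ of size $\le\aleph_k$.

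(ii) Suppose $\bb>\kappa$ and $R\in M$ is a countable subset of $\kappa$. If $\mathcal{A}\subseteq\K(R)\cap M$ and $|\mathcal{A}|<\kappa$, then $M$ contains a sequence $(L_m)_m$ in $\K(R)$ such that each member of $\mathcal{A}$ is contained in some $L_m$.
\end{lemma}

\begin{proof}
In both parts, first cover the given set by some $Y\in M$ of size $<\kappa$. For (i), by elementarity $M$ contains a cofinal subfamily of $[Y]^{\le\aleph_k}$ of size $<\kappa$, and this family is a subset of $M$. For (ii), apply Lemma~\ref{ctble}(iii) and elementarity to $Y\cap\K(R)$.
\end{proof}

\section{Counting Theorems}\label{sec:thms}

\subsection{Ladders with Prescribed Limits}

We need Shelah's club guessing theorem \cite[Chapter III]{ShCA}; see also \cite[Section 2]{AM}.

\begin{theorem}[Shelah]\label{guess}
Let $\lambda$ be an infinite regular cardinal with $\lambda^+<\kappa$, and let $T\subseteq E_\lambda$ be stationary. Then there are sets $C_\delta$, for $\delta\in T$, each closed and unbounded in $\delta$ and of order type $\lambda$, such that every club in $\kappa$ contains some $C_\delta$.
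\end{theorem}

A \emph{$\lambda$-ladder} is a strictly increasing map $c:\lambda\to\kappa$. It \emph{has limits in $S$} if $\sup_mc(\xi_m)\in S$ whenever $\xi_0<\xi_1<\cdots$ are below $\lambda$. The proof of the next lemma combines the argument behind Shelah's partial squares \cite{ShRefl} with the classical method of splitting a stationary set.

\begin{lemma}\label{ladders}
Let $\lambda=\omega_k$, where $k\le n-2$. There are pairwise disjoint sets $S_j\subseteq E_\omega$, for $j<\kappa$, and a family $\mathcal{L}$ of at most $\kappa$ many $\lambda$-ladders, with the following property. For every $j<\kappa$ and every club $C\subseteq\kappa$, some member of $\mathcal{L}$ has range in $C$ and limits in $S_j$.
\end{lemma}

\begin{proof}
If $\lambda=\omega$, split $E_\omega$ into $\kappa$ stationary sets $S_j$, apply Theorem~\ref{guess} to each, and let $\mathcal{L}$ consist of the increasing enumerations of the sets $C_\delta$.

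Now let $\lambda$ be uncountable and put $\mu=\omega_{n-1}$, so that $\lambda<\mu$. For $0<\gamma<\kappa$ fix a surjection $e_\gamma:\mu\to\gamma$. If $0<\gamma<\delta<\kappa$, then
\[
\{i<\mu: e_\gamma[i]=e_\delta[i]\cap\gamma\}
\]
is a club in $\mu$. For $\delta\in E_\lambda$ fix a club $D_\delta\subseteq\delta\setminus\{0\}$ of order type $\lambda$. Intersecting $\lambda$ many clubs of $\mu$, we find $i(\delta)<\mu$ such that $D_\delta\subseteq e_\delta[i(\delta)]$ and $e_\gamma[i(\delta)]=e_\delta[i(\delta)]\cap\gamma$ for all $\gamma\in D_\delta$. As $\mu<\kappa$, the map $\delta\mapsto i(\delta)$ has a constant value $i$ on some stationary $T\subseteq E_\lambda$.

Put $N_\gamma=e_\gamma[i]$. This set has order type less than $\mu$, and we write $N_\gamma(\xi)$ for its $\xi$th element, when there is one. For $\delta\in T$,
\begin{equation}\label{coh}
N_\delta\text{ is cofinal in }\delta,\quad\text{and}\quad N_\gamma=N_\delta\cap\gamma\text{ for all }\gamma\in D_\delta.
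\end{equation}

Let $T_{\xi,\beta}=\{\delta\in T:N_\delta(\xi)=\beta\}$. Given $\beta_0<\kappa$, every $\delta\in T$ above $\beta_0$ has an element of $N_\delta$ which is at least $\beta_0$. By the pressing down lemma we can stabilize this element, and then its position in $N_\delta$. So $T_{\xi,\beta}$ is stationary for some $\xi<\mu$ and $\beta\ge\beta_0$. Since $\mu<\kappa$, there is therefore a single $\xi$ for which
\[
I=\{\beta<\kappa:T_{\xi,\beta}\text{ is stationary}\}
\]
has size $\kappa$. We index by $I$ in place of $\kappa$. For $\beta\in I$ let
\[
S_\beta=\{\gamma\in E_\omega:N_\gamma(\xi)=\beta\}.
\]
These sets are pairwise disjoint.

Apply Theorem~\ref{guess} to $T_{\xi,\beta}$ for each $\beta\in I$. For $\delta\in T_{\xi,\beta}$, the set $(C_\delta\cap D_\delta)\setminus(\beta+1)$ is a club in $\delta$ of order type $\lambda$. Let $c_\delta$ be its increasing enumeration, and let $\mathcal{L}$ be the family of all the $c_\delta$. The supremum $\gamma$ of a strictly increasing $\omega$-sequence in the range of $c_\delta$ lies in $D_\delta\cap E_\omega$ and exceeds $\beta$. By (\ref{coh}), $N_\gamma(\xi)=N_\delta(\xi)=\beta$. So $c_\delta$ has limits in $S_\beta$. Finally, any club in $\kappa$ contains $C_\delta$, and hence the range of $c_\delta$, for some $\delta\in T_{\xi,\beta}$.
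\end{proof}

\subsection{Small Directed Sets of Compact Sets}

In this subsection assume that $\bfin(\omega_k)\le\kappa$ for some $k\le n-2$. Take the least such $k$, and put $\lambda=\omega_k$. Replacing each value of a slalom on $\omega$ by a finite initial segment containing it shows that $\bfin(\omega)=\bb$. Hence
\[
\text{either }\lambda=\omega\quad\text{or}\quad\bb>\kappa.
\]
Fix a family $\mathcal{H}$ of at most $\kappa$ slaloms on $\lambda$ such that every function is met by one of them. Fix $(S_j)_{j<\kappa}$ and $\mathcal{L}$ as in Lemma~\ref{ladders}.

For $J\subseteq\kappa$, let $X_J=X(\bigcup_{j\in J}S_j)$. Choose a suitable model $M_J$ having $X_J$, $\mathcal{H}$ and $\mathcal{L}$ as elements, and set
\[
P_J=\K(X_J)\cap M_J,
\]
ordered by inclusion. This family is closed under finite unions and contains $\{\alpha+1\}$ for each $\alpha<\kappa$. So it is a directed set of size $\kappa$.

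\begin{proposition}\label{key}
$P_J$ is calibre $(\kappa,\omega)$ at $S_j$ if and only if $j\in J$.
\end{proposition}

\begin{proof}
Suppose $j\notin J$, and consider the sequence $(\{\alpha+1\})_{\alpha<\kappa}$. If $\alpha_0<\alpha_1<\cdots$ and $K\in P_J$ contains every $\alpha_m+1$, then $K$ contains $\sup_m\alpha_m$. As $X_J$ misses $S_j$, this supremum is not in $S_j$.

Now suppose $j\in J$. Write $M=M_J$ and $X=X_J$, and note that $\mathcal{H}$ and $\mathcal{L}$ are subsets of $M$. Let $(K_\alpha)_{\alpha<\kappa}$ be a sequence in $P_J$. Its terms are in $M$, although the sequence itself need not be.

For $\alpha\in E_{\omega_1}$ let $Z_\alpha=K_\alpha\cap\alpha$. This set is countable, so it is bounded below $\alpha$. Hence it is compact, and it belongs to $M$. By pressing down there is a $\beta<\kappa$ with $Z_\alpha\subseteq\beta$ for stationarily many $\alpha$. Some cofinal subfamily of $[\beta\cap X]^{\le\omega}$ of size $<\kappa$ is an element, and so a subset, of $M$. Thus there are an unbounded $A\subseteq E_{\omega_1}$ and a countable $R\in M$ such that
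\[
Z_\alpha\subseteq R\subseteq\beta\cap X\quad\text{for all }\alpha\in A.
\]

\smallskip
\noindent\textbf{Claim.} There are a ladder $c\in\mathcal{L}$, ordinals $\alpha_\xi\in A$ for $\xi<\lambda$, and a sequence $(V_\xi)_{\xi<\lambda}\in M$ of subsets of $R$, such that the following hold, where $I_\xi$ is the open interval $(c(\xi),c(\xi+1))$:
\begin{itemize}
\item[(a)] $c(0)>\beta$, and $c$ has limits in $S_j$;
\item[(b)] $\alpha_\xi\in I_\xi$ and $K_{\alpha_\xi}\subseteq V_\xi\cup I_\xi$ for all $\xi<\lambda$;
\item[(c)] for any choice of a compact subset of each $V_\xi$, the union of the chosen sets lies in a compact subset of $R$.
\end{itemize}

Let $C_0$ be the club of all $\gamma>\beta$ such that $K_\alpha\subseteq\gamma$ whenever $\alpha<\gamma$. We will take $c$ with range in $C_0$ and limits in $S_j$. Then (a) holds, and (b) follows once $\alpha_\xi\in I_\xi$ and $Z_{\alpha_\xi}\subseteq V_\xi$. Let $\mathcal{U}$ be the countable family of clopen subsets of $\cl{R}$.

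\medskip
\noindent\textbf{For $\lambda=\omega$:} For $U\in\mathcal{U}$ let $A(U)=\{\alpha\in A:Z_\alpha\subseteq U\}$. The union of those $A(U)$ which are bounded in $\kappa$ is bounded, so we can pick $\alpha^*\in A$ outside it. Let $(U_m)_m\in M$ be a neighborhood base for $Z_{\alpha^*}$ as in Lemma~\ref{ctble}(i). Each $A(U_m)$ contains $\alpha^*$, and so is unbounded.

Choose $c\in\mathcal{L}$ with limits in $S_j$, all of whose values are in $C_0$ and are limit points of every $A(U_m)$. Pick $\alpha_m\in A(U_m)\cap I_m$, and let $V_m=U_m\cap R$. Then (b) holds, and (c) is Lemma~\ref{ctble}(ii).

\medskip
\noindent\textbf{For $\bb>\kappa$:} Let $\delta\in E_{\omega_1}$ be a limit point of $A$. Apply Lemma~\ref{suitable}(ii) to $\{Z_\alpha:\alpha\in A\cap\delta\}$. As $\delta$ has uncountable cofinality, we get an $L_\delta\in\K(R)\cap M$ for which
\[
A_\delta=\{\alpha\in A\cap\delta:Z_\alpha\subseteq L_\delta\}
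\]
is cofinal in $\delta$. For $U\in\mathcal{U}$ let $A_\delta(U)=\{\alpha\in A_\delta:Z_\alpha\subseteq U\}$. The union of those $A_\delta(U)$ which are bounded in $\delta$ is bounded in $\delta$, so we can pick a point of $A_\delta$ outside it. By pressing down, the same point $\alpha^*$ is picked for all $\delta$ in some stationary set $\Delta$. Let $(U_m)_m\in M$ be a neighborhood base for $Z_{\alpha^*}$ as in Lemma~\ref{ctble}(i). Then
\begin{equation}\label{cof}
A_\delta(U_m)\text{ is cofinal in }\delta,\quad\text{for all }\delta\in\Delta\text{ and }m<\omega.
\end{equation}

Choose $c\in\mathcal{L}$ with limits in $S_j$, all of whose values are in $C_0$ and are limit points of $\Delta$. Pick $\delta_\xi\in\Delta\cap I_\xi$ for each $\xi<\lambda$. By Lemma~\ref{suitable}(ii) again, $M$ contains a sequence $(L'_m)_m$ in $\K(R)$ such that each $L_{\delta_\xi}$ lies in some $L'_m$. Put
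\[
L=Z_{\alpha^*}\cup\bigcup_m(L'_m\cap U_m).
\]
Then $L\in M$, and $L\in\K(R)$ by Lemma~\ref{ctble}(ii). Let $V_\xi=L$ for all $\xi$, so that (c) is immediate. Given $\xi$, take $m$ with $L_{\delta_\xi}\subseteq L'_m$, and use (\ref{cof}) to pick $\alpha_\xi\in A_{\delta_\xi}(U_m)$ above $c(\xi)$. Then $\alpha_\xi\in I_\xi$ and $Z_{\alpha_\xi}\subseteq L'_m\cap U_m\subseteq L$. This gives (b), and the claim is proved.

\medskip
We now use the slaloms to find an upper bound inside $M$. By Lemma~\ref{suitable}(i) there is a function $y\in M$ with domain $\lambda$ whose range contains every $K_{\alpha_\xi}$. Choose $h:\lambda\to\lambda$ with $y(h(\xi))=K_{\alpha_\xi}$ for all $\xi$. There are $H\in\mathcal{H}$ and $\xi_0<\xi_1<\cdots$ such that $h(\xi_m)\in H(\xi_m)$ for all $m$. By Lemma~\ref{suitable}(i), some countable $a\subseteq\lambda$ in $M$ contains all the $\xi_m$. Define
\[
F_\xi=\bigcup\{K\in y[H(\xi)]:K\in\K(X)\text{ and }K\subseteq V_\xi\cup I_\xi\},
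\qquad W=\bigcup_{\xi\in a}F_\xi.
\]
As $H(\xi)$ is finite, each $F_\xi$ is a compact subset of $X$. The set $W$ is countable, and by (b) it contains every $K_{\alpha_{\xi_m}}$. It is defined from $y$, $H$, $a$, $c$, $X$ and $(V_\xi)_\xi$, so $W$ and $\cl{W}$ belong to $M$.

We check that $\cl{W}\subseteq X$. Let $w$ be the supremum of a strictly increasing sequence $(w_m)_m$ in $W$. After passing to a subsequence, we are in one of three cases.
\begin{itemize}
\item Every $w_m$ is at most $\beta$. Each $F_\xi\cap[0,\beta]$ is a compact subset of $V_\xi$, so by (c) the $w_m$ lie in a compact subset of $R$. Hence $w\in R\subseteq X$.
\item All the $w_m$ lie in one interval $I_\xi$. Then they lie in $F_\xi$, and $w\in F_\xi\subseteq X$.
\item We have $w_m\in I_{\zeta_m}$, where $\zeta_0<\zeta_1<\cdots$. Then $w=\sup_mc(\zeta_m)$, and by (a) this is in $S_j\subseteq X$.
\end{itemize}
So $\cl{W}$ is a member of $P_J$ containing every $K_{\alpha_{\xi_m}}$. The ordinals $\alpha_{\xi_m}$ are strictly increasing, with supremum $\sup_mc(\xi_m)\in S_j$. Thus $P_J$ is calibre $(\kappa,\omega)$ at $S_j$.
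\end{proof}

\subsection{The Number of Cofinal Types}

\begin{theorem}\label{main}
Let $n\ge2$, and suppose $\bfin(\omega_k)\le\aleph_n$ for some $k\le n-2$. Then there are directed sets $P_J$, for nonempty $J\subseteq\omega_n$, each of size $\aleph_n$ and calibre $(\omega_n,\omega)$, such that:

(i) if $P_J\tq P_{J'}$, then $J\subseteq J'$; and

(ii) if $J\cap J'=\emptyset$, then $P_J\times P_{J'}$ is not calibre $(\omega_n,\omega)$.

Hence there are $2^{\aleph_n}$ pairwise Tukey incomparable directed sets of size $\aleph_n$, and there are exactly $2^{\aleph_n}$ cofinal types of size $\aleph_n$.
\end{theorem}

\begin{proof}
Take the $P_J$ defined above. They are calibre $(\kappa,\omega)$ by Proposition~\ref{key} and Lemma~\ref{cal_at}(i).

For (i), let $j\in J$. Then $P_J$ is calibre $(\kappa,\omega)$ at $S_j$, and by Lemma~\ref{cal_at}(ii) so is $P_{J'}$. Proposition~\ref{key} gives $j\in J'$.

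For (ii), consider the pairs $(\{\alpha+1\},\{\alpha+1\})$, for $\alpha<\kappa$. If infinitely many were bounded by $(K,K')$, then $K\cap K'$ would contain a limit ordinal. But $X_J\cap X_{J'}$ consists of successor ordinals.

For the last statement, apply (i) to $2^\kappa$ nonempty subsets of $\kappa$ none of which contains another. There are only $2^\kappa$ binary relations on $\kappa$, so there can be no more cofinal types than this.
\end{proof}

\section{Examples}\label{sec:exs}

\subsection{Cardinal Invariants and Chang's Conjecture}

For $b,h:\lambda\to\lambda$, say $h$ \emph{dominates} $b$ if $b(\xi)<h(\xi)$ for all but boundedly many $\xi$. As usual, $\bb_\lambda$ is the least size of a family of functions which are not all dominated by a single function. We regard a partial function $g$ from $\lambda$ to $\lambda$ as the slalom with value $\{g(\xi)\}$ on the domain of $g$, and $\emptyset$ elsewhere.

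\begin{lemma}\label{pigeon}
Let $k\ge1$ and $b:\omega_k\to\omega_k$. For each $\xi<\omega_k$ let $s_\xi:\omega_{k-1}\to b(\xi)+1$ be a surjection, and for $\zeta<\omega_{k-1}$ define $g_\zeta(\xi)=s_\xi(\zeta)$. Then every $h$ which does not dominate $b$ agrees with some $g_\zeta$ at $\aleph_k$ points.
\end{lemma}

\begin{proof}
The set $\{\xi:h(\xi)\le b(\xi)\}$ has size $\aleph_k$, and it is the union of the $\aleph_{k-1}$ sets $\{\xi:h(\xi)=g_\zeta(\xi)\}$.
\end{proof}

\begin{exam}\label{ex:inv}
Let $n\ge2$. There are $2^{\aleph_n}$ cofinal types of size $\aleph_n$ in each of the following cases:

(a) $\bb\le\aleph_n$, or $\bb_{\omega_k}\le\aleph_n$ for some $k$ with $1\le k\le n-2$;

(b) $n\ge3$, and there is a family of at most $\aleph_n$ countably infinite subsets of $\omega_1$ such that every uncountable subset of $\omega_1$ contains one of them;

(c) $n\ge3$, and Chang's Conjecture holds.
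\end{exam}

\begin{proof}
We verify the hypothesis of Theorem~\ref{main}. For (a), recall that $\bfin(\omega)=\bb$, while Lemma~\ref{pigeon} gives $\bfin(\omega_k)\le\bb_{\omega_k}$.

For (b), transfer the family to $\omega_1\times\omega_1$ by a bijection. The graph of any $h:\omega_1\to\omega_1$ contains one of its members. So those members which are partial functions witness $\bfin(\omega_1)\le\aleph_n$.

For (c), we recall the well known argument that Chang's Conjecture implies $\bb_{\omega_1}=\aleph_2$. Take $f_\alpha:\omega_1\to\omega_1$, for $\alpha<\omega_2$, each dominating the earlier ones, and suppose $h$ dominates them all. Chang's Conjecture gives $N\prec H(\theta)$, containing $h$ and $(f_\alpha)_\alpha$, such that $N\cap\omega_2$ is uncountable and $\xi=N\cap\omega_1$ is a countable ordinal. By elementarity the values $f_\alpha(\xi)$, for $\alpha\in N\cap\omega_2$, are distinct and less than $h(\xi)$. This is impossible, as $h(\xi)$ is countable.
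\end{proof}

\subsection{Forcing Extensions}

In the next result the inner model may have arbitrarily many functions on $\omega_k$. Only its reals are counted. This is where we gain from asking for no more than infinitely many agreements.

\begin{proposition}\label{inner}
Let $1\le k\le n-2$. Suppose $V_0$ is an inner model of ZFC which computes $\omega_1,\ldots,\omega_k$ correctly and satisfies $\ctm\le\aleph_n$. If no function from $\omega_k$ to $\omega_k$ dominates all those in $V_0$, then $\bfin(\omega_k)\le\aleph_n$.
\end{proposition}

\begin{proof}
First, for $m\le k$, every countable subset of $\omega_m$ is covered by a set which is countable in $V_0$. This follows by induction on $m$. If $m\ge1$, the given set lies in some $\gamma<\omega_m$, and $V_0$ contains an injection of $\gamma$ into $\omega_{m-1}$.

Let $\mathcal{H}$ be the set of countable partial functions from $\omega_k$ to $\omega_k$, as computed in $V_0$. There it has size $\max(\aleph_k,\ctm)$, so $|\mathcal{H}|\le\aleph_n$. Let $h:\omega_k\to\omega_k$, and take $b\in V_0$ not dominated by $h$. Apply Lemma~\ref{pigeon} with $(s_\xi)_\xi$ chosen in $V_0$. We find $g\in V_0$ which agrees with $h$ on a countably infinite set. Cover that set by some $a$ which is countable in $V_0$. Then the restriction of $g$ to $a$ is in $\mathcal{H}$ and meets $h$.
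\end{proof}

\begin{exam}\label{ex:cc}
Let $1\le k\le n-2$, and suppose the ground model satisfies $\ctm\le\aleph_n$. Then in every cardinal preserving $\aleph_k$-cc forcing extension there are $2^{\aleph_n}$ cofinal types of size $\aleph_n$.

In particular, over a model of CH this holds for all $n\ge3$ after any ccc forcing, and for all $n\ge4$ after any proper $\aleph_2$-cc forcing.
\end{exam}

\begin{proof}
By the chain condition, each function from $\omega_k$ to $\omega_k$ in the extension is bounded pointwise by one in the ground model. Apply Proposition~\ref{inner} and Theorem~\ref{main}.
\end{proof}

Read in the other direction, Theorem~\ref{main} says what a model with fewer than $2^{\aleph_n}$ cofinal types of size $\aleph_n$ must contain. For every $k\le n-2$, and \emph{any} $\aleph_n$ functions from $\omega_k$ to $\omega_k$, there must be a function which agrees with each of them only finitely often. Long families of functions on $\omega_1$ with pairwise finite agreement are consistent, by Zapletal \cite{Zap}. On $\omega_2$, some behavior modulo finite sets is ruled out in ZFC: there is no strictly increasing $\omega_3$-chain modulo finite of functions from $\omega_2$ to $\omega_2$, by Shelah \cite{ShChain} (see also Inamdar \cite{Inamdar}). We have not been able to adapt those arguments to Question~\ref{q1}.

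\section{$\Sigma$-Products and Isbell's Examples}\label{sec:isbell}

We use the terminology of \cite{GM}. A directed set with a topology is \emph{DK} if each down set $\down{p}=\{p':p'\le p\}$ is compact, and \emph{KSB} if each compact subset is bounded. If each $P_\alpha$ has a minimum $0_\alpha$, then $\sum_\alpha P_\alpha$ consists of those $p$ in $\prod_\alpha P_\alpha$ whose support, $\supp p=\{\alpha:p_\alpha\ne0_\alpha\}$, is countable. The next theorem is an analogue for Tukey quotients of the classical fact that a continuous real-valued function on a $\Sigma$-product of separable metrizable spaces depends on countably many coordinates.

\begin{theorem}\label{factor}
Let each $P_\alpha$ be a separable metrizable directed set which has a minimum and is DK and KSB. Let $Q$ be a separable metrizable directed set in which every down set is closed. If $\sum_\alpha P_\alpha\tq Q$, then $\prod_{\alpha\in A}P_\alpha\tq Q$ for some countable $A$.
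\end{theorem}

\begin{proof}
Let $\psi:Q\to\sum_\alpha P_\alpha$ be a Tukey map. For countable $A$ write $P_A=\prod_{\alpha\in A}P_\alpha$, and let $\psi_A:Q\to P_A$ be $\psi$ followed by the projection. Note that $P_A$ is separable metrizable, DK and KSB.

Put $A_0=\emptyset$. Given a countable $A_m$, choose a countable $Q_m\subseteq Q$ such that $\{(q,\psi_{A_m}(q)):q\in Q_m\}$ is dense in the graph of $\psi_{A_m}$, and let
\[
A_{m+1}=A_m\cup\bigcup_{q\in Q_m}\supp\psi(q).
\]
Set $A=\bigcup_mA_m$ and $Q'=\bigcup_mQ_m$. Then $\supp\psi(q)\subseteq A$ for all $q\in Q'$. Since basic open sets involve finitely many coordinates, $\{(q,\psi_A(q)):q\in Q'\}$ is dense in the graph of $\psi_A$.

We show $\psi_A$ is a Tukey map. Suppose $B\subseteq Q$ and $\psi_A[B]\subseteq\down{p}$. Fix compatible metrics on $P_A$ and $Q$, the latter totally bounded. For $m\ge1$ take a finite $B_m\subseteq B$ which is $1/m$-dense in $B$. For each $b\in B_m$ choose a $q\in Q'$ within $1/m$ of $b$, with $\psi_A(q)$ within $1/m$ of $\psi_A(b)$. Let $F_m$ be the finite set of points chosen, and let $F=\bigcup_mF_m$. Then $B$ lies in the closure of $F$ in $Q$.

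Each $\psi_A[F_m]$ is finite and lies within $1/m$ of the compact set $\down{p}$. So $\down{p}\cup\psi_A[F]$ is compact, and hence bounded in $P_A$. Every member of $\psi[F]$ has support in $A$, so $\psi[F]$ is bounded in $\sum_\alpha P_\alpha$. As $\psi$ is a Tukey map, $F$ has an upper bound $q^*$. Since $\down{q^*}$ is closed, $q^*$ also bounds $B$.
\end{proof}

\begin{corollary}\label{ideals}
Let $\tau$ be an infinite cardinal. Let $Q$ be an ideal on $\omega$, or an ideal of compact subsets of a separable metrizable space. Then $\sum\omega^\tau\tq Q$ if and only if $\omega^\omega\tq Q$.
\end{corollary}

\begin{proof}
Discrete $\omega$ is DK and KSB. Give $Q$ the Cantor set topology or the Vietoris topology, as appropriate. Its down sets are then closed, and Theorem~\ref{factor} gives one direction. The other holds because $\sum\omega^\tau\tq\omega^\omega$.
\end{proof}

\begin{corollary}
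In ZFC, $\sum\omega^{\omega_1}$ is strictly above $\omega^\omega$, and is incomparable with each of $\mathcal{E}_\mu$, $\text{\rm NWD}$, $\mathcal{Z}_0$ and $\ell_1$.
\end{corollary}

\begin{proof}
Fremlin \cite{Frem} showed that $\omega^\omega\not\tq\mathcal{E}_\mu$, and that each of $\text{NWD}$, $\mathcal{Z}_0$ and $\ell_1$ Tukey quotients to $\mathcal{E}_\mu$. By Corollary~\ref{ideals}, $\sum\omega^{\omega_1}$ does not Tukey quotient to $\mathcal{E}_\mu$, and so not to any of the other three. Clearly $\sum\omega^{\omega_1}\tq\omega^\omega$. That none of $\omega^\omega$, $\mathcal{E}_\mu$, $\text{NWD}$, $\mathcal{Z}_0$ and $\ell_1$ Tukey quotients to $\sum\omega^{\omega_1}$ was proved in ZFC by Gartside and Morgan \cite[Proposition 5.1]{GM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham, M. Magidor, \emph{Cardinal arithmetic}, in Handbook of Set Theory, Springer, 2010, 1149--1227.

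\bibitem{AspMota} D. Asper\'o, M. A. Mota, \emph{A generalization of Martin's Axiom}, Israel J. Math. 210 (2015), 193--231.

\bibitem{Frem} D. Fremlin, \emph{The partially ordered sets of measure theory and Tukey's ordering}, Note Mat. 11 (1991), 177--214.

\bibitem{GM} P. Gartside, J. Morgan, \emph{Products of directed sets with calibre $(\omega_1,\omega)$}, arXiv preprint, January 2024.

\bibitem{Inamdar} T. Inamdar, \emph{On strong chains of sets and functions}, arXiv:2210.01505.

\bibitem{Isbell} J. Isbell, \emph{Seven cofinal types}, J. London Math. Soc. (2) 4 (1972), 651--654.

\bibitem{KT} B. Kuzeljevic, S. Todorcevic, \emph{Cofinal types on $\omega_2$}, arXiv:2108.03701.

\bibitem{Shalev} R. Shalev, \emph{Cofinal types below $\aleph_\omega$}, arXiv:2205.00023.

\bibitem{ShRefl} S. Shelah, \emph{Reflecting stationary sets and successors of singular cardinals}, Arch. Math. Logic 31 (1991), 25--53.

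\bibitem{ShCA} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{ShChain} S. Shelah, \emph{On long increasing chains modulo flat ideals}, Math. Log. Q. 56 (2010), 397--399.

\bibitem{Tod} S. Todorcevic, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. 290 (1985), 711--723.

\bibitem{Zap} J. Zapletal, \emph{Strongly almost disjoint functions}, Israel J. Math. 97 (1997), 101--111.

\end{thebibliography}
\end{document}
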